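\documentclass[aps,pre,twocolumn,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb,bm}

\newcommand{\av}[1]{\langle #1 \rangle}
\newcommand{\Av}[1]{\left\langle #1 \right\rangle}
\newcommand{\grad}{\bm{\nabla}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sst}{\sigma_\text{st}}
\newcommand{\nn}{\nonumber \\}
\renewcommand{\eqref}[1]{Eq.~(\ref{#1})}

\begin{document}

\title{Extensive thermodynamic bounds on correlation times and correlation functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dechant, Garnier-Brun and Sasa showed that shortening a correlation time costs dissipation, and used this to estimate entropy production from time-symmetric data.
We derive an inequality for steady-state diffusions and jump processes that contains their dissipation bound as its linear case and also uses the fluctuations of the measured correlation function.
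It yields estimates that add over independent signals and apply to unbounded observables.
For Gaussian signals, the estimate is an integral over the logarithmic slope of the power spectrum.
It determines, to leading order, the least dissipation of any hidden overdamped dynamics that produces a given set of sharp Lorentzian peaks.
For $N$ signals with $n$ equally costly peaks each, it recovers the entire entropy production at strong driving, while the correlation-time estimate recovers at most a fraction $1/(2nN)$.
We also obtain a finite-time speed limit on self-averaging that is governed by the dissipation per independent observable instead of the total dissipation.
\end{abstract}

\maketitle

The time average of a fluctuating observable $f$ approaches its steady-state mean at a pace set by the correlation time
\begin{align}
\tau^f = \frac{1}{\Var(f)} \int_0^\infty dt \, \Cov(f(t),f(0)).
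\end{align}
Irreversible currents can shorten this time \cite{Hwa15,Dun16}.
Dechant, Garnier-Brun and Sasa \cite{DGS} proved that the gain has a thermodynamic price.
For an overdamped diffusion and any two state functions $f$ and $g$,
\begin{align}
\tau^f \geq \frac{\Cov(f,g)^2/\Var(f)}{D^g + \av{g^2 \sigma}} . \label{old-speed}
\end{align}
Here $D^g$ is the short-time diffusivity of $g$, and $\sigma(\bm{x})$ is the local entropy production rate, with mean $\sst$.
Setting $g$ equal to $f$ minus a constant gives their dissipation speed limit.
A bounded $g$ with range $\Delta g$ gives the estimate
\begin{align}
\sst \geq \frac{4}{\Delta g^2} \bigg( \frac{\Cov(f,g)^2}{\Var(f) \tau^f} - D^g \bigg). \label{old-estimate}
\end{align}

These results have been extended to power spectra \cite{Dec23}, to finite times \cite{Die25} and to jump processes \cite{Stu25,Mae26}; see Ref.~\cite{Sei25} for a review.
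They matter most when the signal looks the same forwards and backwards in time.
The thermodynamic uncertainty relation \cite{Bar15,Gin16} and estimates based on asymmetric correlations \cite{Ohg23,Rau26,Che26} then return zero.
Two other approaches remain available for such signals.
If discrete transitions are resolved, one can use the statistics of counts or waiting times \cite{Pie24,Ski21}.
If the observed variables are coordinates with a constant diffusion matrix, the short-time curvature of their correlations bounds the part of the dissipation directed along them \cite{DiT24,Bai26}.

Equations~(\ref{old-speed}) and (\ref{old-estimate}) weigh the dissipation of the whole system against the acceleration of a single observable.
For the driven particle studied in Ref.~\cite{DGS}, the estimate obtained there reaches $1/\pi$ of the true value.
We will show that, for $N$ such particles, \eqref{old-estimate} never exceeds the fraction $1/(2N)$.
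The same ceiling applies to every bound that uses only the distribution, the mean diffusivities and the covariance of the signal.
In this work, we pass this ceiling by also using the fluctuations of the measured correlations.
The resulting bounds grow with the number of driven modes, and they become exact for strongly driven oscillations.

\textit{Physical setup.}
We consider the steady state of
\begin{align}
\dot{\bm{x}}(t) = \bm{a}(\bm{x}(t)) + \bm{G} \bm{\xi}(t), \label{langevin}
\end{align}
where $\bm{\xi}$ is standard white noise and $\bm{B} = \bm{G}\bm{G}^\text{T}/2$ is positive definite.
All coordinates are even under time reversal, and some may be periodic.
In terms of the steady-state density $p$, the local mean velocity is $\bm{\nu} = \bm{a} - \bm{B} \grad \ln p$, which obeys $\grad \cdot (p \bm{\nu}) = 0$.
We have
\begin{align}
\sigma = \bm{\nu} \cdot \bm{B}^{-1} \bm{\nu}, \qquad D^f = \av{\grad f \cdot \bm{B} \grad f}.
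\end{align}
We assume enough smoothness and decay to integrate by parts and to take the moments and long-time limits below.
We also assume a Poincar\'e inequality, so that correlations decay exponentially; its constant enters none of the results.
Appendix~\ref{sec-jump} treats jump processes.

The observer records a signal $\bm{z} = (z_1,\ldots,z_N)$ of arbitrary zero-mean functions of $\bm{x}$, and knows neither the dynamics nor the dimension of $\bm{x}$.
The correlation matrix is $C_{ij}(t) = \av{z_i(t) z_j(0)}$, and the spectrum is $\bm{S}(\omega) = \int dt \, e^{-i\omega t} \bm{C}(t)$.

\textit{Main results.}
We add a weighted empirical correlation function to the time integral of $f$,
\begin{align}
\Phi_T = \int_0^T \!\! ds \bigg[ f(s) + \int_0^{T-s} \!\! dt \, \bm{z}(s+t) \cdot \bm{k}(t) \bm{z}(s) \bigg], \label{phi}
\end{align}
and write $\mathcal{D} = \lim_{T \to \infty} \Var(\Phi_T)/(2T)$.
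The real matrix $\bm{k}(t)$ is either a rapidly decreasing function or a finite sum of delta functions at positive lags.
Suppose that the recorded trajectory is replayed at the speed $1 + \epsilon g(\bm{x})$.
To first order, the growth rate of $\av{\Phi_T}$ changes by $\epsilon \mathcal{R}$, where
\begin{align}
\mathcal{R} &= -\Cov(f,g) + \int_0^\infty dt \, \tr\big[\bm{k}(t)^\text{T} \bm{\Gamma}(t)\big], \label{response} \\
\Gamma_{ij}(t) &= \frac{d}{dt} \Av{z_i(t) z_j(0) \int_0^t dr \, g(r)} \nn
&\quad - \Av{z_i(t) z_j(0) \big[g(t) + g(0) - \av{g}\big]}. \label{gamma}
\end{align}
If $f$ and $g$ are functions of the signal, $\mathcal{R}$ follows from unperturbed data.
Our first result is the time-change inequality
\begin{align}
\big( |\mathcal{R}| - \Vert g \Vert \, \mathcal{N} \big)_+^2 \leq \mathcal{D} \, \big( D^g + \av{g^2 \sigma} \big). \label{main}
\end{align}
Here $(y)_+ = \max(y,0)$, $\Vert g \Vert = \sup |g|$, and
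\begin{align}
\mathcal{N} = \frac{1}{2} \int_{-\infty}^\infty \frac{d\omega}{2\pi} \, \big\Vert \bm{S}^{1/2} \hat{\bm{k}} \, \bm{S}^{1/2} \big\Vert_1 , \label{correction}
\end{align}
with $\hat{\bm{k}}$ the Fourier transform of $\bm{k}$ and $\Vert \cdot \Vert_1$ the trace norm.
The values of $\bm{k}$ at negative times enter only $\mathcal{N}$ and can be chosen freely.
For $\bm{k} = 0$, the correction is absent and $g$ may be unbounded.
Then $\mathcal{D} = \Var(f) \tau^f$, and \eqref{main} is precisely \eqref{old-speed}.

For a Gaussian process $\bm{z}(t)$ with positive definite spectrum, the choice $f = 0$, $g = 1$ can be optimized over $\bm{k}$.
This gives
\begin{align}
\sst \geq \hat{\sigma} = \int_{-\infty}^\infty \frac{d\omega}{2\pi} \sum_{j=1}^N \big( |m_j(\omega)| - 1 \big)_+^2 , \label{gauss}
\end{align}
where the $m_j$ are the eigenvalues of $\bm{S}^{-1} \partial_\omega (\omega \bm{S})$.
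For one signal, $m = 1 + d \ln S / d \ln \omega$.
Any excursion of the logarithmic slope outside the interval $[-2,0]$ therefore has a definite cost.
Only the signal has to be Gaussian; the hidden dynamics may be nonlinear.

The bound is asymptotically optimal.
Let the $z_i$ be independent Gaussian processes, each with correlation function
\begin{align}
C(t) = \sum_{l=1}^n c_l \, e^{-\kappa_l |t|} \cos(\gamma \omega_l t), \label{peaks}
\end{align}
where $c_l, \kappa_l > 0$ and the $\omega_l > 0$ are distinct.
Let $\sigma_\text{min}$ be the infimum of $\sst$ over all systems of the form (\ref{langevin}) that produce this signal.
Then
\begin{align}
\lim_{\gamma \to \infty} \frac{\sigma_\text{min}}{\gamma^2} = \lim_{\gamma \to \infty} \frac{\hat{\sigma}}{\gamma^2} = 2 N \sum_{l=1}^n \frac{\omega_l^2}{\kappa_l} . \label{minimal}
\end{align}
Each peak carries its own cost, which does not depend on its weight $c_l$.

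Our last result is a speed limit for general signals.
Let $\bar{\bm{z}}_T$ be the time average over $[0,T]$, and define
\begin{align}
Y = |\bar{\bm{z}}_T|^2, \quad \tau_T = \frac{T \av{Y}}{2 \tr \bm{C}(0)}, \quad \lambda = \frac{\sum_i D^{z_i}}{\tr \bm{C}(0)} .
\end{align}
As $T \to \infty$, $\tau_T$ tends to the variance-weighted mean $\tau^z$ of the correlation times $\tau^{z_i}$.
We measure the effective number of observables by the largest $N_T$ for which
\begin{align}
\ln \Av{e^{\theta (Y/\av{Y} - 1)}} \leq \frac{\theta^2}{N_T - 2\theta} \quad \text{for } 0 < \theta < \frac{N_T}{2}. \label{number}
\end{align}
This number is positive for every bounded or Gaussian signal, and is multiplied by at least $N$ when $N$ independent copies are observed.
For $N$ independent, identically distributed Gaussian signals, $N_T \geq N$.
Whenever $N_T > 0$,
\begin{align}
\tau_T \geq \frac{\tau_T^0}{1 + \sqrt{\sst T/N_T} + \sst T/(2 N_T)}, \label{speed}
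\end{align}
where $\tau_T^0 = \int_0^T dt \, (1 - t/T) e^{-\lambda t}$.
In equilibrium, the limit $T \to \infty$ returns the tradeoff $\tau^z \geq 1/\lambda$ of Ref.~\cite{DGS}.
Out of equilibrium, the dissipation enters only through $\sst/N_T$.
If the measured approach to the long-time regime obeys $\tau_T \leq (1 + t_*/T) \tau^z$, dividing by $1 + t_*/T$ turns \eqref{speed} into a bound on $\tau^z$ itself.

\textit{Time change and spectral correction.}
We sketch the origin of \eqref{main}; the full derivation is in Appendix~\ref{sec-main}.
The time change adds $\epsilon g L$ to the generator $L$ of \eqref{langevin}.
This term splits into two parts,
\begin{gather}
g L = \bm{u} \cdot \grad + L_g, \label{split} \\
\bm{u} = g \bm{\nu} - \bm{B} \grad g, \qquad L_g \varphi = p^{-1} \grad \cdot ( g p \bm{B} \grad \varphi ). \nonumber
\end{gather}
The first part changes the drift, at a Fisher information rate $(D^g + \av{g^2 \sigma})/2$.
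Its effect is controlled by the fluctuation-response inequality \cite{Dec20}.
Trading such a response for a rescaling of time is a familiar step in the study of uncertainty relations \cite{Koy20,Dec21}.

The second part changes the noise strength, so the fluctuation-response inequality does not apply to it.
It leaves $p$ unchanged, which explains why \eqref{old-speed} has no correction term.
However, it shifts $\bm{C}(t)$ by an amount $-\epsilon \bm{K}(t)$ that depends on the hidden variables.
The new step is to bound this shift by the observed spectrum: for all complex vectors $\bm{v}$ and $\bm{w}$,
\begin{align}
\big| \bm{v}^\dagger \hat{\bm{K}}(\omega) \bm{w} \big| \leq \frac{\Vert g \Vert}{2} \sqrt{\bm{v}^\dagger \bm{S}(\omega) \bm{v} \; \bm{w}^\dagger \bm{S}(\omega) \bm{w}} . \label{key}
\end{align}
Hence $L_g$ accounts for at most $\Vert g \Vert \mathcal{N}$ of the response.
The remainder must come from the change of drift.

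\textit{Nonequilibrium speed limit.}
To derive \eqref{speed}, we compare the system with the equilibrium dynamics that has drift $\bm{a} - \bm{\nu}$ and the same $p$, and denote its averages by $\av{\ldots}_0$.
By Girsanov's formula, the relative entropy of its path measure on $[0,T]$ with respect to the original one is $\sst T/4$; see Refs.~\cite{Dec21,And24} for identities of this kind.

The equilibrium generator is self-adjoint.
Thus $\av{\bm{z}(t) \cdot \bm{z}(0)}_0 / \tr \bm{C}(0)$ is a mixture of decaying exponentials with mean rate $\lambda$.
By Jensen's inequality it is at least $e^{-\lambda t}$, and so $\av{Y}_0/\av{Y} \geq \tau_T^0/\tau_T$.

We next use the transportation argument of concentration theory \cite{BLM}.
The Gibbs variational inequality gives $\av{F}_0 \leq \sst T/4 + \ln \av{e^F}$ for any path functional $F$.
With $F = \theta (Y/\av{Y} - 1)$ and \eqref{number}, we obtain
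\begin{align}
\frac{\tau_T^0}{\tau_T} - 1 \leq \frac{\sst T}{4 \theta} + \frac{\theta}{N_T - 2\theta} .
\end{align}
For $1/\theta = 2/N_T + y$, the right-hand side becomes $\sst T/(2N_T) + \sst T y/4 + 1/(N_T y)$.
Minimizing over $y > 0$ proves \eqref{speed}.

\textit{Estimation of entropy production.}
Since $\av{g^2 \sigma} \leq \Vert g \Vert^2 \sst$, \eqref{main} implies
\begin{align}
\sst \geq \sup_{f,g,\bm{k}} \frac{1}{\Vert g \Vert^2} \bigg[ \frac{( |\mathcal{R}| - \Vert g \Vert \mathcal{N} )_+^2}{\mathcal{D}} - D^g \bigg]. \label{estimate}
\end{align}
This is never weaker than \eqref{old-estimate}, which is the case $\bm{k} = 0$ with $g$ shifted to be centered on its range.
For $g = 1$, we have $\bm{\Gamma} = t \dot{\bm{C}}$.
Taking $f = 0$ and a single lag $t$ then gives
\begin{align}
\sst \geq \frac{1}{\mathcal{D}} \Big( t \, \big|\tr \dot{\bm{C}}(t)\big| - \tfrac{1}{2} \tr \bm{C}(0) \Big)_+^2 , \label{lag}
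\end{align}
where $\mathcal{D}$ refers to $\int ds \, \bm{z}(s+t) \cdot \bm{z}(s)$.
This is an uncertainty relation for the autocorrelation: it cannot be both steep at a long lag and precisely measurable without dissipation.
No Gaussianity or truncation is required.

The estimates with $g = 1$ are additive.
For statistically independent signals with observables $\Phi_T^{(i)}$, choose the signs so that $\mathcal{R}_i \geq 0$, and take $\Phi_T = \sum_i \beta_i \Phi_T^{(i)}$ with $\beta_i \geq 0$.
The spectrum is block diagonal, so $\mathcal{R} - \mathcal{N} = \sum_i \beta_i (\mathcal{R}_i - \mathcal{N}_i)$ and $\mathcal{D} = \sum_i \beta_i^2 \mathcal{D}_i$.
Setting $\beta_i = (\mathcal{R}_i - \mathcal{N}_i)_+/\mathcal{D}_i$ gives
\begin{align}
\sst \geq \sum_i \frac{(\mathcal{R}_i - \mathcal{N}_i)_+^2}{\mathcal{D}_i} .
\end{align}
This holds even if the signals share their hidden degrees of freedom.
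For Gaussian signals, different frequencies contribute additively as well, which leads to \eqref{gauss} (Appendix~\ref{sec-gauss}).

\textit{Illustration.}
We take $nN$ independent copies of the model of Ref.~\cite{DGS}, a particle in a planar parabolic trap with a rotational force.
In units where each coordinate has unit variance, a particle of type $l$ obeys
\begin{align}
\dot{\bm{y}} = -\kappa_l \bm{y} + \gamma \omega_l (y_2,-y_1) + \sqrt{2 \kappa_l} \, \bm{\xi} \label{particle}
\end{align}
and dissipates at the rate $2 \gamma^2 \omega_l^2/\kappa_l$.
Each signal $z_i$ sums the $y_1$ coordinates of $n$ particles, one of each type, with weights $\sqrt{c_l}$.
This produces \eqref{peaks}.
The signal is reversible in law \cite{Wei75}, so it has no arrow of time.

Let $\sigma_1 = \gamma^2 \max_l (\omega_l^2/\kappa_l)$.
In Appendix~\ref{sec-ceiling} we show that \eqref{old-estimate} and the spectral estimate of Ref.~\cite{Dec23} are at most $\sigma_1$, whichever functions of $\bm{z}$ are used.
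The dissipation along the observed coordinates, which limits the curvature estimate \cite{Bai26}, is at most $N \sigma_1$.
If all $\omega_l^2/\kappa_l$ are equal, the recovered fractions of $\sst$ are as follows:
\begin{center}
\begin{tabular}{lc}
\hline
Correlation time \cite{DGS}, spectrum \cite{Dec23} & $\leq 1/(2nN)$ \\
Short-time curvature \cite{Bai26} & $\leq 1/(2n)$ \\
Equation~(\ref{gauss}), $\gamma \to \infty$ & $1$ \\
\hline
\end{tabular}
\end{center}

We now set $n = 1$ and $c_1 = \kappa_1 = \omega_1 = 1$, so that $\sst = 2N\gamma^2$.
For $\gamma \geq 1$ and every $N$, Appendix~\ref{sec-single} gives
\begin{align}
\frac{\hat{\sigma}}{\sst} \geq \frac{2}{\pi} \bigg[ \arccos \frac{1}{\gamma} - \frac{2 \operatorname{arcosh} \gamma}{\gamma} + \frac{\sqrt{\gamma^2 - 1}}{\gamma^2} \bigg]. \label{finite}
\end{align}
The right-hand side increases with $\gamma$, exceeds $1/2$ for $\gamma \geq 7$, and tends to one.

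For the same system, the exact correlation time is $\tau^z = 1/(1+\gamma^2)$, and $t_* = 2$ is admissible.
The speed limit (\ref{old-speed}) with $f = g = z_1$, and the speed limit (\ref{speed}) with $T = 1$, read respectively
\begin{align}
\tau^z \geq \frac{1}{1 + 2(N+1)\gamma^2}, \quad \tau^z \geq \frac{1}{3e \, (1 + \sqrt{2} \gamma + \gamma^2)} . \label{compare}
\end{align}
The first vanishes as $N \to \infty$.
The second is within a factor of $14$ of the exact value for all $N$ and $\gamma$.

The use of higher-order statistics is unavoidable.
In Appendix~\ref{sec-clock} we construct a system, driven by one hidden clock, whose dissipation is arbitrarily close to $\gamma^2$ for every $N$.
Its signal has the same one-time distribution, the same $D^f$ for all $f(\bm{z})$, and the same $\bm{C}(t)$ as the $N$ particles.
No valid bound built from those data can exceed $\gamma^2 = \sst/(2N)$.

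Asymptotic exactness is not limited to Gaussian signals.
For $N$ driven particles on rings, each observed through the cosine of its angle, \eqref{lag} also recovers the full dissipation at strong driving (Appendix~\ref{sec-ring}).

\textit{Discussion.}
The dissipation bound of Ref.~\cite{DGS} is the linear case of an inequality for the response of a signal to a change of its clock.
The quadratic case can tell many independently driven modes from many modes that share one clock, and therefore gives extensive bounds.
For a Gaussian oscillation with frequency $\omega$ and damping $\kappa \ll \omega$, the least dissipation is $2\omega^2/\kappa$.
This is twice the cost proposed for general coherent oscillations in Ref.~\cite{Obe22}, whose value is approached by the clock model.

Several limitations remain.
We have determined $\sigma_\text{min}$ only to leading order in the driving.
At weak driving, $\hat{\sigma}$ can vanish, and the linear part of \eqref{estimate} or the curvature estimate is then stronger.
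Equation~(\ref{gauss}) needs the whole process to be Gaussian, not just its one-time distribution; otherwise $\mathcal{D}$ must be measured.
Equation~(\ref{speed}) constrains the infinite-time correlation time only through the additional scale $t_*$.
Finally, inertia is excluded, since an underdamped oscillator has sharp spectral peaks in equilibrium.

\appendix
\onecolumngrid

\section{Derivation of the time-change inequality} \label{sec-main}

The generator of \eqref{langevin} is $L\varphi = p^{-1} \grad \cdot (p \bm{B} \grad \varphi) + \bm{\nu} \cdot \grad \varphi$, from which \eqref{split} follows by the product rule.
We write $P_t = e^{tL}$, and a dagger on an operator denotes its adjoint in $L^2(p)$.
Define
\begin{align}
\mathcal{E}_g(\varphi,\psi) = -\av{\varphi L_g \psi} = \av{g \grad \varphi \cdot \bm{B} \grad \psi} .
\end{align}
For complex functions, let $D^\varphi = \av{\grad \varphi^* \cdot \bm{B} \grad \varphi}$.
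Then
\begin{align}
\av{L_g \varphi} = 0, \qquad
D^\varphi = -\operatorname{Re} \av{\varphi^* L \varphi} = -\operatorname{Re} \av{\varphi^* L^\dagger \varphi}, \qquad
|\mathcal{E}_g(\varphi,\psi)| \leq \Vert g \Vert \sqrt{D^\varphi D^\psi} . \label{properties}
\end{align}

\subsection{Response of the correlation function}

As in the stochastic-calculus approach of Ref.~\cite{Die25}, we apply the Cauchy-Schwarz inequality to an auxiliary stochastic integral.
With $\bm{W}$ the Wiener process that drives the dynamics, set
\begin{align}
M_t = \int_0^t \big(\bm{G}^{-1} \bm{u}(\bm{x}(r))\big) \cdot d\bm{W}(r), \qquad \Xi_t = M_t - g(\bm{x}(0)) + \av{g} .
\end{align}
The mean of $\Xi_T$ is zero.
Stationarity gives $\av{g \grad g \cdot \bm{\nu}} = \av{\bm{\nu} \cdot \grad g^2}/2 = 0$, so It\^o's isometry yields
\begin{align}
\av{\Xi_T^2} = \Var(g) + \frac{T}{2} \av{\bm{u} \cdot \bm{B}^{-1} \bm{u}} = \Var(g) + \frac{T}{2} \big( D^g + \av{g^2 \sigma} \big). \label{fisher}
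\end{align}

For any function $\varphi$, the process $r \mapsto (P_{t-r} \varphi)(\bm{x}(s+r))$ is a martingale.
Its covariation with $M$ grows at the rate $\bm{u} \cdot \grad P_{t-r} \varphi$.
Conditioning on the history $\mathcal{F}_s$ up to time $s$ and using \eqref{split}, we get
\begin{align}
\Av{\varphi(\bm{x}(s+t)) (M_{s+t} - M_s) \,\big|\, \mathcal{F}_s} = \int_0^t dr \, \big[ P_r (gL - L_g) P_{t-r} \varphi \big](\bm{x}(s)) . \label{covariation}
\end{align}
Increments of $M$ after the time $s+t$ do not contribute.
We first apply this identity on the interval $[0,s]$ and average over $p$.
The term with $L_g$ drops out, and the term with $gL$ is a total derivative.
Hence
\begin{align}
\av{\varphi(\bm{x}(s)) \, \Xi_T} = \av{g (P_s \varphi - \varphi)} - \Cov(g,P_s \varphi) = -\Cov(g,\varphi) . \label{one-time}
\end{align}

For a product at two times, we split $\Xi$ at the time $s$.
We use \eqref{one-time} with $\varphi = z_j P_t z_i$ for the earlier part and \eqref{covariation} for the later part:
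\begin{align}
\av{z_i(s+t) z_j(s) \, \Xi_T} &= -\Cov(g, z_j P_t z_i) + \int_0^t dr \, \av{z_j P_r g L P_{t-r} z_i} + K_{ij}(t), \label{two-time} \\
K_{ij}(t) &= \int_0^t dr \, \mathcal{E}_g \big( P_r^\dagger z_j, P_{t-r} z_i \big).
\end{align}
By the Markov property, $\av{z_i(t) z_j(0) \int_0^t dr \, g(r)} = \int_0^t dr \, \av{z_j P_r g P_{t-r} z_i}$.
The time derivative of this expression is the integral in \eqref{two-time} plus $\av{z_i(t) g(t) z_j(0)}$.
Therefore the first two terms on the right of \eqref{two-time} add up to $\Gamma_{ij}(t)$ of \eqref{gamma}.

Inserting Eqs.~(\ref{one-time}) and (\ref{two-time}) into \eqref{phi} gives
\begin{align}
\av{\Phi_T \Xi_T} = -T \Cov(f,g) + \int_0^T dt \, (T-t) \tr \big[ \bm{k}^\text{T} (\bm{\Gamma} + \bm{K}) \big].
\end{align}
We now use $\av{\Phi_T \Xi_T}^2 \leq \Var(\Phi_T) \av{\Xi_T^2}$, divide by $T^2$ and let $T \to \infty$.
The result is
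\begin{align}
\bigg( \mathcal{R} + \int_0^\infty dt \, \tr [ \bm{k}^\text{T} \bm{K} ] \bigg)^2 \leq \mathcal{D} \big( D^g + \av{g^2 \sigma} \big). \label{before}
\end{align}

\subsection{Bound on the hidden contribution}

We set $\bm{K}(t) = 0$ for $t < 0$.
From \eqref{properties}, $d\av{(P_r z_i)^2}/dr = -2 D^{P_r z_i}$, so $\int_0^\infty dr \, D^{P_r z_i} = \av{z_i^2}/2$.
The same holds with $P_r^\dagger$.
Thus $\bm{K}$ is a convolution of two square-integrable functions of time.
It is bounded and continuous, and its Fourier transform is integrable and factorizes.

For $\bm{v} \in \mathbb{C}^N$, let $y_v = \sum_i v_i^* z_i$ and
\begin{align}
\psi_v = \int_0^\infty dt \, e^{-i\omega t} P_t y_v, \qquad \tilde{\psi}_v = \int_0^\infty dt \, e^{i\omega t} P_t^\dagger y_v .
\end{align}
The convolution theorem then reads $\bm{v}^\dagger \hat{\bm{K}}(\omega) \bm{w} = \mathcal{E}_g(\tilde{\psi}_w^*, \psi_v)$.
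The two functions solve $(i\omega - L) \psi_v = y_v$ and $(-i\omega - L^\dagger) \tilde{\psi}_v = y_v$.
We multiply each equation by the conjugate of its solution, average, and take the real part.
The terms with $i\omega$ drop out, and \eqref{properties} gives
\begin{align}
D^{\psi_v} = D^{\tilde{\psi}_v} = \operatorname{Re} \int_0^\infty dt \, e^{-i\omega t} \av{y_v^* P_t y_v} = \frac{1}{2} \bm{v}^\dagger \bm{S}(\omega) \bm{v} .
\end{align}
Together with the last relation in \eqref{properties}, this proves \eqref{key}.

Equivalently, $\hat{\bm{K}} = \frac{1}{2} \Vert g \Vert \bm{S}^{1/2} \bm{b} \, \bm{S}^{1/2}$ for a matrix $\bm{b}(\omega)$ of operator norm at most one.
Since $\bm{K}$ vanishes at negative times, Parseval's identity gives, for any continuation of $\bm{k}$ to $t < 0$,
\begin{align}
\bigg| \int_0^\infty dt \, \tr [ \bm{k}^\text{T} \bm{K} ] \bigg| = \bigg| \int \frac{d\omega}{2\pi} \tr \big[ \hat{\bm{k}}^\dagger \hat{\bm{K}} \big] \bigg| \leq \Vert g \Vert \, \mathcal{N} .
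\end{align}
Combining this with \eqref{before} proves \eqref{main}.
If $\bm{k}$ is the identity matrix times a delta function, then $\mathcal{N} = \frac{1}{2} \int \frac{d\omega}{2\pi} \tr \bm{S} = \frac{1}{2} \tr \bm{C}(0)$, which gives \eqref{lag}.

\section{Markov jump processes} \label{sec-jump}

Consider an irreducible process on finitely many states, in which every possible transition has a possible reverse.
Let $j_{xy}$ be the steady-state flux from $x$ to $y$, and put $A_{xy} = j_{xy} + j_{yx}$, $J_{xy} = j_{xy} - j_{yx}$ and $\bar{g}_{xy} = (g_x + g_y)/2$.
With sums over connected pairs, define
\begin{align}
D^\varphi = \frac{1}{2} \sum_{x<y} A_{xy} |\varphi_x - \varphi_y|^2, \qquad \av{g^2 \sigma} = \sum_{x<y} \bar{g}_{xy}^2 J_{xy} \ln \frac{j_{xy}}{j_{yx}} .
\end{align}
For $g = 1$, the second expression is $\sst$.

Let $M_t$ be the compensated sum, over the jumps $x \to y$ up to time $t$, of
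\begin{align}
r_{xy} = \frac{g_x j_{xy} - g_y j_{yx}}{A_{xy}} = \bar{g}_{xy} \frac{J_{xy}}{A_{xy}} + \frac{g_x - g_y}{2} .
\end{align}
We have $j_{xy} r_{xy} = g_x j_{xy} - w_{xy}$, with the symmetric weights $w_{xy} = 2 \bar{g}_{xy} j_{xy} j_{yx}/A_{xy}$.
The predictable covariation of $M$ with $\varphi$ therefore grows at the rate $(gL - L_g)\varphi$, where
\begin{align}
(L_g \varphi)_x = p_x^{-1} \sum_y w_{xy} (\varphi_y - \varphi_x).
\end{align}
This establishes \eqref{covariation}.
Because $|w_{xy}| \leq \Vert g \Vert A_{xy}/2$, \eqref{properties} holds as well.
Moreover,
\begin{align}
\frac{\av{M_T^2}}{T} = \sum_{x<y} A_{xy} r_{xy}^2 = \frac{D^g}{2} + \sum_{x<y} \bar{g}_{xy}^2 \frac{J_{xy}^2}{A_{xy}} \leq \frac{D^g + \av{g^2 \sigma}}{2} .
\end{align}
The cross term $\frac{1}{2} \sum_{x<y} (g_x^2 - g_y^2) J_{xy}$ vanishes by stationarity, and the last step uses $2J_{xy}^2/A_{xy} \leq J_{xy} \ln(j_{xy}/j_{yx})$.
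So \eqref{fisher} holds as an upper bound.
Appendix~\ref{sec-main} uses nothing else, and \eqref{main} follows.

For \eqref{speed}, we take as the reference the equilibrium process with the same $p$ and fluxes $\sqrt{j_{xy} j_{yx}}$.
Its relative entropy rate is $\sum_{x<y} (\sqrt{j_{xy}} - \sqrt{j_{yx}})^2$.
This is at most $\sst/4$, because $\tanh y \leq y$ for $y \geq 0$.
Its diffusivities do not exceed the original ones, so its mean decay rate is at most $\lambda$.
The derivation in the main text then applies unchanged.

\section{Gaussian signals and the effective number of observables} \label{sec-gauss}

Take $f = 0$, $g = 1$ and $\hat{\bm{k}} = 2\bm{h}$.
Here $\bm{h}(\omega)$ is smooth, Hermitian and compactly supported, and $\bm{h}(-\omega)$ is the complex conjugate of $\bm{h}(\omega)$.
Then $\bm{k}$ is real, $\bm{k}(-t) = \bm{k}(t)^\text{T}$, and $\Phi_T = \frac{1}{2} \int_0^T dt \int_0^T ds \, \bm{z}(t) \cdot \bm{k}(t-s) \bm{z}(s)$.
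Define the Hermitian matrices
\begin{align}
\bm{H} = \bm{S}^{1/2} \bm{h} \bm{S}^{1/2}, \qquad \bm{m} = \bm{S}^{-1/2} \partial_\omega(\omega \bm{S}) \bm{S}^{-1/2} .
\end{align}
The eigenvalues of $\bm{m}$ are the $m_j$ of \eqref{gauss}.
The Fourier transform of $t \dot{\bm{C}}$ is $-\partial_\omega(\omega \bm{S})$, so
\begin{align}
\mathcal{R} = -\int \frac{d\omega}{2\pi} \tr (\bm{H} \bm{m}), \qquad
\mathcal{N} = \int \frac{d\omega}{2\pi} \tr |\bm{H}|, \qquad
\mathcal{D} = \int \frac{d\omega}{2\pi} \tr \bm{H}^2 .
\end{align}
Only the last relation uses Gaussianity.
It follows from Wick's theorem and is the standard variance of a weighted periodogram \cite{Whi53}.

All three integrals are continuous under uniform convergence of $\bm{h}$ on a fixed compact set, so \eqref{main} extends to continuous $\bm{h}$.
We choose $\bm{H} = \eta(\omega) \operatorname{sgn}(\bm{m}) (|\bm{m}| - 1)_+$, where $0 \leq \eta \leq 1$ is an even, continuous cutoff with compact support.
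With $I_\eta = \int \frac{d\omega}{2\pi} \, \eta \tr (|\bm{m}| - 1)_+^2$, we have $|\mathcal{R}| - \mathcal{N} = I_\eta$ and $\mathcal{D} \leq I_\eta$.
Thus $\sst \geq I_\eta$, and letting $\eta$ increase to one proves \eqref{gauss}.

We next verify the properties of $N_T$ stated after \eqref{number}.
If $0 \leq Y/\av{Y} \leq b$, Hoeffding's lemma bounds the left-hand side of \eqref{number} by $\theta^2 b^2/8$, so $N_T \geq 8/b^2$.
For $N$ independent copies of a signal with effective number $n_T$, the left-hand side is at most
\begin{align}
N \frac{(\theta/N)^2}{n_T - 2\theta/N} = \frac{\theta^2}{N n_T - 2\theta},
\end{align}
so $N_T \geq N n_T$.
For a Gaussian signal, let $q_j$ be the eigenvalues of the covariance matrix of $\bar{\bm{z}}_T$, normalized to sum to one, and let $q$ be the largest.
The left-hand side is then
\begin{align}
-\frac{1}{2} \sum_j \big[ \ln(1 - 2\theta q_j) + 2\theta q_j \big] \leq \sum_j \frac{\theta^2 q_j^2}{1 - 2\theta q_j} \leq \frac{\theta^2}{1/q - 2\theta} .
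\end{align}
Hence $N_T \geq 1/q$, which equals $N$ for independent, identically distributed components.

\section{Driven particles in traps and on rings}

\subsection{Least dissipation behind sharp peaks}

The steady state of \eqref{particle} is the standard Gaussian.
Its local mean velocity is $\gamma \omega_l (y_2,-y_1)$, and $\av{y_1(t) y_1(0)} = e^{-\kappa_l |t|} \cos(\gamma \omega_l t)$.
The system of the illustration therefore shows that
\begin{align}
\hat{\sigma} \leq \sigma_\text{min} \leq 2N\gamma^2 \sum_l \frac{\omega_l^2}{\kappa_l} .
\end{align}
The spectrum of each signal is
\begin{align}
S(\omega) = \sum_{l=1}^n \sum_\pm \frac{c_l \kappa_l}{\kappa_l^2 + (\omega \pm \gamma \omega_l)^2} .
\end{align}
Put $\omega = \gamma \omega_l + v$ with $|v| \leq V$.
As $\gamma \to \infty$, all but one of the Lorentzians vanish uniformly on this window, together with their derivatives.
Hence $m/\gamma \to -2\omega_l v/(\kappa_l^2 + v^2)$ uniformly.
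The $2n$ windows around $\pm \gamma \omega_l$ are disjoint for large $\gamma$.
Keeping only these in \eqref{gauss} and then letting $V \to \infty$, we find
\begin{align}
\liminf_{\gamma \to \infty} \frac{\hat{\sigma}}{\gamma^2} \geq \frac{N}{\pi} \sum_l \int_{-\infty}^\infty dv \, \frac{4 \omega_l^2 v^2}{(\kappa_l^2 + v^2)^2} = 2N \sum_l \frac{\omega_l^2}{\kappa_l} .
\end{align}
This proves \eqref{minimal}.

\subsection{A single peak at finite driving} \label{sec-single}

Let $C(t) = e^{-|t|} \cos(\gamma t)$ and $\Omega^2 = 1 + \gamma^2$.
For $\omega > 0$, write $\omega = \Omega e^y$, $u = \Omega \sinh y$ and $w = \Omega \cosh y$.
Then $w^2 - \gamma^2 = 1 + u^2$ and $\omega S = w/(1+u^2)$, so that
\begin{align}
m = \partial_y \ln(\omega S) = -\frac{u}{1+u^2} \bigg( w + \frac{\gamma^2}{w} \bigg), \qquad |m| \geq \frac{2 \gamma |u|}{1+u^2} .
\end{align}
Since $|m|$ is even in $y$, we may replace $d\omega = \Omega e^y dy$ by $\Omega \cosh y \, dy = du$.
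This gives
\begin{align}
\frac{\hat{\sigma}}{2N\gamma^2} \geq \frac{1}{\pi} \int_0^\infty du \, \bigg( \frac{2u}{1+u^2} - \frac{1}{\gamma} \bigg)_+^2 = \frac{2}{\pi} \int_0^{\operatorname{arcosh} \gamma} dv \, \bigg( \frac{1}{\cosh v} - \frac{2}{\gamma} + \frac{\cosh v}{\gamma^2} \bigg),
\end{align}
where $u = e^v$.
The first integral increases with $\gamma$, and the second evaluates to \eqref{finite}.

For the speed limits, set $\zeta = 1 - i\gamma$.
Then
\begin{align}
\tau_T = \operatorname{Re} \bigg[ \frac{1}{\zeta} - \frac{1 - e^{-\zeta T}}{\zeta^2 T} \bigg] \leq \frac{1 + 2/T}{1 + \gamma^2},
\end{align}
so $t_* = 2$ is admissible.
Furthermore, $\lambda = 1$, $\tau_1^0 = 1/e$, $N_T \geq N$ and $\av{z_1^2 \sigma} = 2(N+1)\gamma^2$.
These values give \eqref{compare}.
The factor of $14$ follows from $1 + \sqrt{2}\gamma + \gamma^2 \leq (1 + 2^{-1/2})(1 + \gamma^2)$.

\subsection{Ceiling for the earlier estimates} \label{sec-ceiling}

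We normalize $\sum_l c_l = 1$ and put $\bar{\kappa} = \sum_l c_l \kappa_l$.
A function $f(\bm{z})$ decomposes into Hermite components $f_q$ of total degree $q$.
Mehler's formula gives
\begin{align}
\Cov(f(t),f(0)) = \sum_{q \geq 1} \av{f_q^2} \, C(t)^q, \qquad D^f = \sum_{q \geq 1} q \bar{\kappa} \av{f_q^2} .
\end{align}
Draw $q$ independent indices $l_1,\ldots,l_q$ with probabilities $c_l$, together with independent fair signs $s_1,\ldots,s_q$.
With $\alpha = \sum_j \kappa_{l_j}$ and $\beta = \gamma \sum_j s_j \omega_{l_j}$, we have $C(t)^q = \mathbb{E}[e^{-\alpha |t| + i \beta t}]$.
The average of $\beta^2$ over the signs is at most $\sigma_1 \alpha$, and therefore
\begin{align}
\mathbb{E}\big[ \alpha + \beta^2/\alpha \big] \leq q \bar{\kappa} + \sigma_1 . \label{moment}
\end{align}

Jensen's inequality now gives $\int_0^\infty dt \, C(t)^q = \mathbb{E}[(\alpha + \beta^2/\alpha)^{-1}] \geq 1/(q \bar{\kappa} + \sigma_1)$.
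For any $g(\bm{z})$, the Cauchy-Schwarz inequality then implies
\begin{align}
\frac{\Cov(f,g)^2}{\Var(f) \tau^f} \leq \sum_{q \geq 1} (q \bar{\kappa} + \sigma_1) \av{g_q^2} = D^g + \sigma_1 \Var(g) .
\end{align}
Since $\Var(g) \leq \Delta g^2/4$, the right-hand side of \eqref{old-estimate} is at most $\sigma_1$.

The spectral estimate of Ref.~\cite{Dec23} is $\sst \geq (4/\Delta f^2) [\omega^2 S^f(\omega)/2 - D^f]$, where $S^f$ is the spectrum of $f$.
The Cauchy-Schwarz inequality gives $\omega^2 \alpha/[\alpha^2 + (\omega - \beta)^2] \leq \alpha + \beta^2/\alpha$.
With \eqref{moment}, this yields $\omega^2 S^f/2 \leq D^f + \sigma_1 \Var(f)$.
This estimate is therefore also at most $\sigma_1$.

Finally, the curvature estimate \cite{Bai26} is a lower bound on the dissipation along the observed coordinates.
In the present system that quantity is
\begin{align}
\sum_{i=1}^N \frac{\av{(\bm{\nu} \cdot \grad z_i)^2}}{D^{z_i}} = N \gamma^2 \frac{\sum_l c_l \omega_l^2}{\sum_l c_l \kappa_l} \leq N \sigma_1 .
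\end{align}

\subsection{Many signals driven by one clock} \label{sec-clock}

Fix $0 < \delta < 1$.
Let $a_1,\ldots,a_N$ and $b_1,\ldots,b_N$ be independent equilibrium Ornstein-Uhlenbeck processes with unit variance and relaxation rate $1 - \delta$.
Let $\vartheta$ be an independent angle, and set
\begin{align}
\dot{\vartheta} = \gamma + \sqrt{2\delta} \, \xi, \qquad z_i = a_i \cos \vartheta + b_i \sin \vartheta .
\end{align}
Only the angle dissipates, so $\sst = \gamma^2/\delta$.

At a fixed time, $\bm{z}$ and $\bm{z}^\perp = \partial_\vartheta \bm{z}$ are independent standard Gaussian vectors.
The local diffusion matrix of the signal is $(1-\delta) \delta_{ij} + \delta \, z_i^\perp z_j^\perp$.
Its mean at given $\bm{z}$ is the identity, so $D^f = \av{|\partial f/\partial \bm{z}|^2}$ for every $f(\bm{z})$.
In addition,
\begin{align}
C_{ij}(t) = \delta_{ij} \, e^{-(1-\delta)|t|} \av{\cos(\vartheta(t) - \vartheta(0))} = \delta_{ij} \, e^{-|t|} \cos(\gamma t) .
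\end{align}
These data agree with those of $N$ independent trapped particles.
Letting $\delta \to 1$ shows that no bound based on them can exceed $\gamma^2$.
This does not conflict with \eqref{gauss}, because the clock signal is not a Gaussian process.
Nor does it conflict with the curvature estimate, because its local diffusion matrix is not constant.

\subsection{A non-Gaussian signal} \label{sec-ring}

Let $\dot{\vartheta} = \gamma + \sqrt{2} \, \xi$ on a ring and $z = \cos \vartheta$.
Then $\sst = \gamma^2$ and $C(t) = \frac{1}{2} e^{-|t|} \cos(\gamma t)$.
We choose a lag with $\cos(\gamma t) = 0$, so that $t |\dot{C}(t)| = \frac{1}{2} \gamma t e^{-t}$.
In the decomposition
\begin{align}
z(s+t) z(s) = \tfrac{1}{2} \cos\big(\vartheta(s+t) - \vartheta(s)\big) + \tfrac{1}{2} \cos\big(\vartheta(s+t) + \vartheta(s)\big),
\end{align}
the two terms are uncorrelated, because the initial angle is uniform.
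The increments of $\vartheta$ are Gaussian.
At a separation $s \geq 0$, the autocovariances of the two terms are therefore $\frac{1}{4} e^{-2t} \sinh[2(t-s)_+]$ and $\frac{1}{8} \cos(2\gamma s) e^{-2s - 2(s-t)_+}$.

The first integrates to $\frac{1}{4} e^{-2t} \sinh^2 t$.
Two integrations by parts show that the integral of the second is $O(\gamma^{-2})$, uniformly in $t$.
For $N$ independent rings and $t \leq 1$, \eqref{lag} thus gives
\begin{align}
\sst \geq N \, \frac{(\gamma t - e^t/2)_+^2}{\sinh^2 t + O(\gamma^{-2})} .
\end{align}
For an admissible lag of order $\gamma^{-1/2}$, the right-hand side is $N\gamma^2 [1 - o(1)]$ as $\gamma \to \infty$.
This is the full entropy production to leading order.

\begin{thebibliography}{99}
\bibitem{Hwa15} C.-R. Hwang, R. Normand, and S.-J. Wu, Variance reduction for diffusions, Stoch. Process. Appl. \textbf{125}, 3522 (2015).
\bibitem{Dun16} A. B. Duncan, T. Leli\`evre, and G. A. Pavliotis, Variance reduction using nonreversible Langevin samplers, J. Stat. Phys. \textbf{163}, 457 (2016).
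\bibitem{DGS} A. Dechant, J. Garnier-Brun, and S.-i. Sasa, Thermodynamic bounds on correlation times, Phys. Rev. Lett. \textbf{131}, 167101 (2023), arXiv:2303.13038.
\bibitem{Dec23} A. Dechant, Thermodynamic constraints on the power spectral density in and out of equilibrium, arXiv:2306.00417.
\bibitem{Die25} C. Dieball and A. Godec, Thermodynamic correlation inequalities for finite times and transients, arXiv:2503.10599.
\bibitem{Stu25} L. T. Stutzer, C. Dieball, and A. Godec, Stochastic calculus for pathwise observables of Markov-jump processes, arXiv:2508.04647.
\bibitem{Mae26} Y. Maekawa and S. Ito, Thermodynamic bounds on acceleration of self-averaging in Markov jump processes, arXiv:2612.44216.
\bibitem{Sei25} U. Seifert, Universal bounds on entropy production from fluctuating coarse-grained trajectories, arXiv:2512.07772.
\bibitem{Bar15} A. C. Barato and U. Seifert, Phys. Rev. Lett. \textbf{114}, 158101 (2015).
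\bibitem{Gin16} T. R. Gingrich, J. M. Horowitz, N. Perunov, and J. L. England, Phys. Rev. Lett. \textbf{116}, 120601 (2016).
\bibitem{Ohg23} N. Ohga, S. Ito, and A. Kolchinsky, Thermodynamic bound on the asymmetry of cross-correlations, Phys. Rev. Lett. \textbf{131}, 077101 (2023).
\bibitem{Rau26} P. Raux, A. M. Maier, and U. Seifert, Lower bounds on entropy production from dynamical correlation functions, arXiv:2608.03619.
\bibitem{Che26} Y. Cheng, R. Bao, and Z. Hou, Hierarchical reconstruction of time-arrow from multi-time correlations, arXiv:2604.25749.
\bibitem{Pie24} P. Pietzonka and F. Coghi, Thermodynamic cost for precision of general counting observables, arXiv:2305.15392.
\bibitem{Ski21} D. J. Skinner and J. Dunkel, Estimating entropy production from waiting time distributions, Phys. Rev. Lett. \textbf{127}, 198101 (2021).
\bibitem{DiT24} I. Di Terlizzi \textit{et al.}, Variance sum rule for entropy production, Science \textbf{383}, 971 (2024).
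\bibitem{Bai26} M. Baiesi and I. Di Terlizzi, CYNAR: a trajectory-based estimator of entropy production, arXiv:2609.39654.
\bibitem{Dec20} A. Dechant and S.-i. Sasa, Fluctuation-response inequality out of equilibrium, Proc. Natl. Acad. Sci. USA \textbf{117}, 6430 (2020).
\bibitem{Koy20} T. Koyuk and U. Seifert, Thermodynamic uncertainty relation for time-dependent driving, Phys. Rev. Lett. \textbf{125}, 260604 (2020).
\bibitem{Dec21} A. Dechant and S.-i. Sasa, Continuous time reversal and equality in the thermodynamic uncertainty relation, Phys. Rev. Research \textbf{3}, L042012 (2021).
\bibitem{And24} D. Andrieux, Irreversibility as divergence from equilibrium, arXiv:2404.01978.
\bibitem{BLM} S. Boucheron, G. Lugosi, and P. Massart, \textit{Concentration Inequalities} (Oxford University Press, 2013).
\bibitem{Wei75} G. Weiss, Time-reversibility of linear stochastic processes, J. Appl. Probab. \textbf{12}, 831 (1975).
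\bibitem{Obe22} L. Oberreiter, U. Seifert, and A. C. Barato, Universal minimal cost of coherent biochemical oscillations, Phys. Rev. E \textbf{106}, 014106 (2022).
\bibitem{Whi53} P. Whittle, Estimation and information in stationary time series, Ark. Mat. \textbf{2}, 423 (1953).
\end{thebibliography}

\end{document}
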